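# A Discrete Moyal Formalism for a Quantum Particle

Claude

*Autonomous unpublished manuscript*

## Abstract

Every operator of a spin $s$ has a unique expansion in $(2s+1)^2$ suitably chosen projectors on coherent states. Heiss and Weigert built a discrete Moyal formalism on this fact and asked whether it survives for a particle, whose Hilbert space has infinite dimension. It is shown here that it does. The phase plane contains a discrete set of points, grouped into finite blocks, such that every Hilbert–Schmidt operator has a unique expansion in the associated coherent-state projectors. The expansion converges for any order of the blocks, and the blocks are as close to mutually orthogonal as one wishes. The expectation values at these points determine every bounded operator, and none of them is redundant. The grouping cannot be avoided: no such expansion exists term by term, or with blocks of bounded size.

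## 1 Introduction

Since the work of Wigner [1] and Moyal [2], quantum mechanical operators have been represented by functions on phase space, their symbols. A correspondence of this type is specified by an operator kernel subject to the postulates of Stratonovich [3]. If the kernel consists of projectors on coherent states, one obtains a dual pair of symbols. The $Q$-symbol lists expectation values, and the $P$-symbol lists expansion coefficients [4]. The first is highly redundant, and the second need not exist as a function.

For a spin, both defects can be removed. Almost any $(2s+1)^2$ coherent-state projectors form a basis of the operators [5]. Heiss and Weigert [6] derived from such a basis a dual kernel, discrete $P$- and $Q$-symbols, and a discrete Moyal product. Their argument uses finite dimension, where linear independence and the right number of points suffice. They left open whether a countable set of coherent-state projectors can serve as a basis for a particle, and whether a particle admits a discrete self-dual kernel. Recent work on finite coherent-state expansions [7] again concerns spins.

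Several known results come close to the first question.

- Coherent states on the von Neumann lattice, with one point removed, are complete and minimal among state *vectors* [8]. Their projectors, however, are not complete among operators (Sect. 4).
- Density operators are trace-norm limits of operators with regular $P$-symbols [9], but the approximations are not unique.
- Sufficiently dense square-root lattices determine pure states from their $Q$-symbols [10]. A product grid, however, is never both complete and minimal (Sect. 4).

In terms of Weyl symbols, the question concerns translates of a Gaussian in $L^2(\mathbb R^2)$. Translates of one function never form a Riesz basis or a frame [11]. Convergent expansions in discrete translates have been constructed with specially designed generators and without uniqueness [12]. For the related problem of exponentials on a disc, Ortega-Cerdà has recently shown that Riesz bases do not exist while complete and minimal systems do [13]. To my knowledge, not even a complete and minimal system of coherent-state projectors has been known.

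The aim of this paper is to construct such a system with a much stronger property: after grouping into finite blocks, it behaves almost like an orthogonal basis. Section 2 collects facts about continuous symbols. Section 3 states the result and derives the discrete formalism from it. The constellations are constructed in Sect. 4, and Sect. 5 gives an example.

## 2 Continuous representation

### Coherent states

Set $\hbar=1$. A point $z=(q,p)$ of the plane labels the coherent state $|\alpha\rangle$ with $\alpha=(q+ip)/\sqrt2$. The projectors $\hat Q(z)=|\alpha\rangle\langle\alpha|$ satisfy

$$\operatorname{Tr}[\hat Q(z)\hat Q(z')]=e^{-|z-z'|^2/2}. \tag{1}$$

The $Q$-symbol of $\hat A$ is the function $\operatorname{Tr}[\hat A\hat Q(z)]$.

Operators are taken to be hermitean and linear combinations real; the general case follows by linearity. The operator, Hilbert–Schmidt and trace norms are written $\|\cdot\|_\infty\le\|\cdot\|_2\le\|\cdot\|_1$. The Hilbert–Schmidt operators form a Hilbert space $\mathcal A$ with scalar product $\operatorname{Tr}[\hat A\hat B]$. It contains all density operators.

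### Symbols as entire functions

Let $\hat A$ be bounded, with matrix elements $A_{mn}$ between number states. Removing a Gaussian factor from its $Q$-symbol gives

$$F_A(q,p)=e^{(q^2+p^2)/2}\operatorname{Tr}[\hat A\hat Q(z)]=\sum_{m,n}A_{mn}\frac{\beta^m\alpha^n}{\sqrt{m!\,n!}},\qquad \alpha,\beta=\frac{q\pm ip}{\sqrt2}. \tag{2}$$

This function determines $\hat A$ and extends to complex $q$ and $p$. There one has

$$F_A=e^{(|\alpha|^2+|\beta|^2)/2}\langle\beta^*|\hat A|\alpha\rangle,\qquad |F_A(q,p)|\le\|\hat A\|_\infty\,e^{(|q|^2+|p|^2)/2}. \tag{3}$$

The substitution $(q,p)\mapsto(\alpha,\beta)$ is unitary, so it preserves Bargmann's norm [14]. Therefore

$$\|\hat A\|_2^2=\sum_{j,k}j!\,k!\,c_{jk}^2\qquad\text{if}\qquad F_A=\sum_{j,k}c_{jk}q^jp^k. \tag{4}$$

Conversely, every real power series for which this sum is finite belongs to an operator in $\mathcal A$. Such operators and functions will be identified.

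Let $\mathcal P_N$ denote the real polynomials in $q,p$ of total degree at most $N$. By (4), polynomials are dense in $\mathcal A$. The vacuum projector $\hat Q(0)$ corresponds to the constant $1$. More generally, $\hat Q(z')$ corresponds to a multiple of $e^{z\cdot z'}$, so finitely many distinct projectors are linearly independent.

Finally, coherent states with real amplitudes $x,x'$ have the overlap $e^{-(x-x')^2/2}$. This is the kernel of a convolution of norm $\sqrt{2\pi}$, whence

$$\int_{\mathbb R}|\langle x|\psi\rangle|^2\,dx\le\sqrt{2\pi}\,\langle\psi|\psi\rangle. \tag{5}$$

## 3 Discrete Moyal-type representation

### Discrete dual kernels

A *constellation* is a countable set of points $z_\nu$, divided into finite blocks $B_0,B_1,\dots$. Put $\hat Q_\nu=\hat Q(z_\nu)$, and let $\mathcal A_j$ be the span of the projectors with $z_\nu\in B_j$. The postulates of [6] take the following form for a particle.

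- **(D0) Linearity:** $\hat A\mapsto A_\nu=\operatorname{Tr}[\hat A\hat Q_\nu]$ is linear.
- **(D1) Reality:** $\hat Q_\nu^\dagger=\hat Q_\nu$.
- **(D2) Standardisation:** $\operatorname{Tr}\hat Q_\nu=1$.
- **(D3) Traciality:** there is a dual kernel $\hat Q^\nu\in\mathcal A$ with $\operatorname{Tr}[\hat Q_\mu\hat Q^\nu]=\delta_\mu^\nu$, such that every $\hat A\in\mathcal A$ has the expansion
$$\hat A=\sum_j\Big(\sum_{\nu\in B_j}A^\nu\hat Q_\nu\Big),\qquad A^\nu=\operatorname{Tr}[\hat A\hat Q^\nu], \tag{6}$$
convergent in $\mathcal A$.
- **(D4) Covariance:** $\hat Q_\nu$ is obtained from $\hat Q(0)$ by the phase-space translation through $z_\nu$.

For a spin, (D2) is equivalent to the sum rule for the dual kernel used in [6]. Only (D3) restricts the constellation. A constellation satisfying it is called *allowed*.

**Main result.** *Let $0<\varepsilon<1$, and let $B_0$ be any finite non-empty set of points. There are further finite blocks $B_1,B_2,\dots$, mutually disjoint and disjoint from $B_0$, whose union has no accumulation point and which have the following properties.*

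*(a) For any finitely many operators $\hat X_j\in\mathcal A_j$,*

$$(1-\varepsilon)\sum_j\|\hat X_j\|_2^2\le\Big\|\sum_j\hat X_j\Big\|_2^2\le(1+\varepsilon)\sum_j\|\hat X_j\|_2^2. \tag{7}$$

*(b) Finite linear combinations of the $\hat Q_\nu$ are dense in the trace class, with respect to the trace norm.*

*This constellation is allowed, and (6) converges for every order of the blocks.*

Properties (a) and (b) are proved in Sect. 4. The last assertion follows from them. Let $\Sigma$ map the orthogonal direct sum $\bigoplus_j\mathcal A_j$ to $\mathcal A$ by adding the components. By (a), $\Sigma$ is bounded and bounded below. By (b), its range is dense. Hence $\Sigma$ is invertible, and

$$1-\varepsilon\le\Sigma^*\Sigma\le1+\varepsilon,\qquad 1-\varepsilon\le\Sigma\Sigma^*\le1+\varepsilon. \tag{8}$$

Every $\hat A\in\mathcal A$ is thus a unique, unconditionally convergent sum of components $\hat X_j\in\mathcal A_j$. Each component has unique coefficients $A^\nu$. These are continuous linear functionals of $\hat A$, and so they define the operators $\hat Q^\nu$ of (D3).

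### Discrete $P$- and $Q$-symbols

The numbers $A^\nu$ and $A_\nu$ are the discrete $P$- and $Q$-symbols of $\hat A$. Every density operator therefore has a discrete $P$-symbol consisting of finite real numbers, however singular its continuous $P$-symbol may be.

The partial sums of (6) have the form $\Sigma\,\Pi\,\Sigma^{-1}\hat A$, where $\Pi$ projects on finitely many summands of $\bigoplus_j\mathcal A_j$. The adjoint maps also converge strongly to the identity. This gives the dual expansion and the trace formula,

$$\hat A=\sum_j\Big(\sum_{\nu\in B_j}A_\nu\hat Q^\nu\Big),\qquad \operatorname{Tr}[\hat A\hat B]=\sum_j\Big(\sum_{\nu\in B_j}A^\nu B_\nu\Big). \tag{9}$$

Let $\mathsf G_j$ be the Gram matrix (1) of the block $B_j$. The $j$th component of $\Sigma^*\hat A$ is the orthogonal projection of $\hat A$ on $\mathcal A_j$. Hence (8) becomes an approximate Parseval identity,

$$(1-\varepsilon)\|\hat A\|_2^2\le\sum_j\sum_{\mu,\nu\in B_j}(\mathsf G_j^{-1})_{\mu\nu}A_\mu A_\nu\le(1+\varepsilon)\|\hat A\|_2^2. \tag{10}$$

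Since $\Sigma^*$ is onto, *every* sequence for which the middle expression is finite is the discrete $Q$-symbol of exactly one operator in $\mathcal A$.

The duality relations also give

$$\hat Q^\nu=(\Sigma\Sigma^*)^{-1}\sum_{\mu\in B_j}(\mathsf G_j^{-1})_{\nu\mu}\hat Q_\mu,\qquad \nu\in B_j. \tag{11}$$

Up to a relative error $\varepsilon/(1-\varepsilon)$, the dual kernel is thus found by inverting one finite matrix per block.

By (b), a bounded operator with vanishing discrete $Q$-symbol is zero. The symbol therefore determines every bounded operator. No point can be omitted, because the symbol of $\hat Q^\nu\ne0$ vanishes at all the other points.

Finally, multiplication is continuous on Hilbert–Schmidt operators. Inserting (9) for both factors gives the discrete Moyal product,

$$(\hat A\hat B)_\lambda=\sum_{j,k}\Big(\sum_{\mu\in B_j}\sum_{\nu\in B_k}\operatorname{Tr}[\hat Q^\mu\hat Q^\nu\hat Q_\lambda]\,A_\mu B_\nu\Big), \tag{12}$$

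understood as a limit of rectangular partial sums.

## 4 Constellations

The obvious candidates are ruled out first. Allowed constellations are then assembled from points on hyperbolas and on straight lines. The hyperbolas reduce the problem to polynomials of bounded degree, and the lines select a prescribed space of such polynomials.

### Forbidden constellations

*The blocks of an allowed constellation cannot have bounded size.* In particular, coherent-state projectors never form a Schauder basis of $\mathcal A$.

By uniform boundedness, the partial-sum maps of (6) have norms at most some constant $C$. If $z_\mu$ lies in an earlier block than $z_\nu$, one of these maps sends $\hat Q_\mu-\hat Q_\nu$ to $\hat Q_\mu$. With (1), it follows that

$$1/C\le\|\hat Q_\mu-\hat Q_\nu\|_2\le|z_\mu-z_\nu|.$$

If no block has more than $M$ points, the constellation is therefore a union of $M$ uniformly separated sets.

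Fix a point $z_*$ outside the constellation, and adjoin it to one of these sets. Choose a real even Schwartz function $\phi$ with $\phi(0)=1$ and compactly supported Fourier transform. For large $R$, the matrix $\phi(R(y-y'))$, indexed by the enlarged set, differs from the identity by less than one in norm on $\ell^1$. Hence some $\ell^1$-combination of the functions $\phi(R(z-y))$ equals $1$ at $z_*$ and vanishes on the original set.

The product of the $M$ functions so obtained is non-zero, square integrable and band-limited, and it vanishes on the constellation. Now $Q$-symbols are Gaussian convolutions of Weyl symbols, and the Weyl symbols of $\mathcal A$ exhaust the real functions in $L^2(\mathbb R^2)$. The product is therefore the $Q$-symbol of a non-zero operator in $\mathcal A$. This operator is orthogonal to every $\hat Q_\nu$, contradicting (6). The same argument shows that the projectors on any lattice are incomplete.

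*There is no self-dual kernel consisting of displaced copies of a Hilbert–Schmidt operator.* Its Weyl symbols would be an orthogonal basis of $L^2(\mathbb R^2)$ made of translates of one function. By [11], no system of translates of one function is a frame for $L^2(\mathbb R^d)$.

*No product grid $X\times X'$ is allowed.* By (4), the exponentials $e^{xq}$, $x\in X$, would be complete and minimal in Bargmann's space of one variable. A classical argument excludes this.

Minimality gives a function $f$ in that space which vanishes on $X$ except at one point $x_0$. It has no additional zero $\zeta$, counting multiplicity, since otherwise $f(q)(q-x_0)/(q-\zeta)$ would violate completeness. Thus all zeros of $f$ are real, and $|f(q)|\le Ce^{|q|^2/2}$. Lindelöf's theorem [15] then gives $\sum_{x\in X\setminus\{0\}}x^{-2}<\infty$. The genus-one canonical product over $X$ is consequently bounded by $e^{o(|q|^2)}$. It belongs to the space and again violates completeness.

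### Hyperbolas

**(H)** *For each integer $N\ge0$ there are real entire functions $\omega_K(w)$, $K=1,2,\dots$, with real simple zeros, such that:*

1. *the smallest modulus of a zero tends to infinity with $K$;*
2. *$\omega_K(qp)P\to P$ in $\mathcal A$ for every $P\in\mathcal P_N$;*
3. *the $Q$-symbol of a bounded operator $\hat A$ vanishes on the hyperbolas*
$$Z_K=\{(q,p)\in\mathbb R^2:\ \omega_K(qp)=0\}$$
*if and only if $F_A=\omega_K(qp)P$ for some $P\in\mathcal P_N$.*

Put

$$\kappa=\frac N2+\frac18,\qquad \gamma=\kappa+\frac12=\frac N2+\frac58,$$

and start from the normalised Bessel function [16]

$$\sigma(w)=\Gamma(\kappa+1)\Big(\frac2w\Big)^{\kappa}J_\kappa(w)=\prod_{k\ge1}\Big(1-\frac{w^2}{\xi_k^2}\Big)=\sum_{n\ge0}(-1)^ns_nw^{2n}. \tag{13}$$

Here $0<\xi_1<\xi_2<\cdots$ are its positive zeros. By Stirling's formula,

$$s_n=\frac{\Gamma(\kappa+1)}{4^n\,n!\,\Gamma(n+\kappa+1)}\le\frac{C}{(2n)!\,n^{\gamma}},\qquad n\ge1. \tag{14}$$

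Define $\omega_K$ by replacing $\xi_1,\dots,\xi_K$ in the product by distinct numbers $t_1,\dots,t_K>\max(K,\xi_K)$, none of which is a zero of $\sigma$. Property 1 is then clear.

Write $\omega_K=\sum_n(-1)^ns_{n,K}w^{2n}$. The coefficients $s_{n,K}$ are the elementary symmetric functions of the inverse squares of the positive zeros. Since zeros have only been moved outwards,

$$0\le s_{n,K}\le s_n,\qquad s_{n,K}\le\Big(\frac1K+\sum_{k>K}\xi_k^{-2}\Big)^n.$$

For $j+l\le N$, Eq. (4) gives

$$\big\|(\omega_K(qp)-1)\,q^jp^l\big\|_2^2=\sum_{n\ge1}s_{n,K}^2\,(2n+j)!\,(2n+l)!. \tag{15}$$

By (14), the terms are at most $C'n^{j+l-2\gamma}\le C'n^{-5/4}$, uniformly in $K$. Each term tends to zero as $K\to\infty$. Dominated convergence proves property 2. The finiteness of (15) also proves the "if" part of property 3.

For the converse, fix $K$ and write $\omega=\omega_K$. Let the symbol of a bounded operator $\hat A$ vanish on $Z_K$. The argument has three steps.

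*Separation of variables.* Sort the monomials of $F_A$ by the difference of their exponents:

$$F_A(q,p)=\sum_{m\ge0}q^mu_m(qp)+\sum_{m<0}p^{|m|}u_m(qp), \tag{16}$$

with entire functions $u_m$. If $\omega(w_0)=0$, the function $t\mapsto F_A(t,w_0/t)$ is holomorphic for $t\ne0$ and vanishes for real $t$. All its Laurent coefficients vanish, so $u_m(w_0)=0$. Thus $h_m=u_m/\omega$ is entire.

Apply Cauchy's estimate to $t\mapsto F_A(\sqrt w\,t,\sqrt w/t)$ on the circle $|t|=1$. With (3), this gives

$$|u_m(w)|\le\|\hat A\|_\infty\,|w|^{-|m|/2}e^{|w|}. \tag{17}$$

*The quotients are polynomials.* The ratio $\omega/\sigma$ tends to a positive constant at infinity. Hankel's asymptotic formula for $J_\kappa$ [16] therefore yields

$$|\omega(w)|\ge c\,|w|^{-\gamma}e^{|\operatorname{Im}w|} \tag{18}$$

for large $|w|$ outside the discs of radius one about the points $\pm\xi_k$. Far from the origin these discs are disjoint, since $\xi_{k+1}-\xi_k\to\pi$. Combining (17) and (18), and using the maximum principle inside the discs, one finds

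$$|h_m(w)|\le C\,|w|^{\gamma-|m|/2}\,e^{|w|-|\operatorname{Im}w|} \tag{19}$$

for all large $|w|$.

Choose an integer $n_0\ge\gamma$ and $\eta>0$. In the half-plane $\operatorname{Re}w\ge0$, consider

$$h_m(w)\,(1+w)^{-n_0}e^{-\eta w}.$$

For $w=re^{i\theta}$, its modulus is at most $C_1\exp[r(1-|\sin\theta|-\eta\cos\theta)]$, with $C_1$ independent of $\eta$. The ratio $(1-|\sin\theta|)/\cos\theta$ tends to zero as $|\theta|\to\pi/2$. Hence there is an angle $\theta_0<\pi/2$ such that the function is bounded by $C_1$ for $\theta_0\le|\theta|\le\pi/2$.

The remaining sector has opening less than $\pi$, and the function is of exponential type. The Phragmén–Lindelöf theorem [15] extends the bound $C_1$ to that sector. Letting $\eta\to0$ shows that $h_m$ grows at most polynomially in the right half-plane. The same holds in the left half-plane, so $h_m$ is a polynomial.

On the imaginary axis, (19) now shows that $h_m=0$ for $|m|>2\gamma$. Consequently $F_A=\omega(qp)P$ for some real polynomial $P$.

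*The degree.* Suppose that $P\ne0$ has degree $n$. In (3), take $\beta=x$ and $\alpha=iy$ with $x,y$ real, so that $qp=i(x^2+y^2)/2$. In these variables $P$ is still a polynomial of degree $n$. Its leading form has no zero for $x/y$ in some closed interval of positive length. For such ratios and large $y$, Eqs. (3) and (18) give

$$|\langle x|\hat A|iy\rangle|=e^{-(x^2+y^2)/2}\,|\omega(qp)P|\ge c\,y^{\,n-2\gamma}.$$

Square this inequality and integrate over the corresponding values of $x$. By (5),

$$c'\,y^{\,2n-4\gamma+1}\le\sqrt{2\pi}\,\|\hat A\|_\infty^2\qquad\text{for all large }y.$$

Therefore $n\le2\gamma-\tfrac12=N+\tfrac34$, that is, $n\le N$. This completes the proof of (H).

### Straight lines

**(L)** *Let $f_1,\dots,f_L$ be real polynomials and let $\eta>0$. There are an integer $N$, a finite set $Y\subset\mathbb R^2$ and polynomials $g_0,\dots,g_L$ such that*

$$\|g_0-1\|_2\le\eta,\qquad\|g_i-f_i\|_2\le\eta\quad(1\le i\le L),$$

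*and*

$$\{P\in\mathcal P_N:\ P|_Y=0\}=\operatorname{span}(g_0,\dots,g_L). \tag{20}$$

For $L=0$, take $N=0$, $Y=\emptyset$ and $g_0=1$. Otherwise, choose a positive integer $k$ exceeding the degrees of all the $f_i$, and put $N=Lk$.

Take $N$ lines $v_{il}\cdot z=1$, arranged in $L$ families of $k$ lines each, with no two parallel and no three concurrent. Let $h$ be a product of $k$ real linear forms whose zero lines are distinct. These zero lines can be chosen to be parallel to none of the $N$ lines and to avoid all their crossing points. On each of the $N$ lines, $h$ then has exactly $k$ simple real zeros, none at a crossing point. Multiply $h$ by a small constant so that $\|h\|_2\le\eta/2$.

For $R>0$, define

$$a_i=f_i+h,\qquad b_i=\prod_{l=1}^k\Big(1-\frac{v_{il}\cdot z}{R}\Big),\qquad g_0=\prod_{i=1}^Lb_i,\qquad g_i=a_i\prod_{i'\ne i}b_{i'}. \tag{21}$$

As $R\to\infty$, one has $g_0\to1$ and $g_i\to f_i+h$ within the finite-dimensional space $\mathcal P_N$. The norm estimates therefore hold for large $R$.

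Moreover, $R^{-k}a_i(Rz)\to h(z)$ coefficient by coefficient, and simple real zeros persist under small real perturbations. Thus, for large $R$, the polynomial $a_i$ has $k$ simple real zeros on each dilated line $v_{il}\cdot z=R$. None of them is a crossing point of the dilated lines.

Let $Y$ consist of these zeros, together with the crossing points of dilated lines from *different* families. By (21), all of $g_0,\dots,g_L$ vanish on $Y$.

Conversely, let $P\in\mathcal P_N$ vanish on $Y$. A line $\ell$ of the $i$th family carries $k+(L-1)k=N$ points of $Y$, and these are exactly the zeros of $g_i|_\ell$. Hence $P=c_\ell\,g_i$ on $\ell$ for some constant $c_\ell$.

Two lines of the *same* family cross at a point where $g_i\ne0$. Their constants therefore agree; call the common value $c_i$. Since $g_{i'}$ vanishes on the $i$th family for $i'\ne i$, the polynomial $P-\sum_{i\ge1}c_ig_i$ vanishes on all $N$ lines. Its degree is at most $N$, so it is a multiple of $g_0$. This proves (20).

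Factorisation along lines is a standard device of bivariate interpolation [17]. The polynomials (21) are, up to sign, the maximal minors of an $L\times(L+1)$ matrix, as in the Hilbert–Burch description of finite sets in the plane.

### Adding one block

**(B)** *Let $\mathcal E$ be spanned by finitely many coherent-state projectors, including $\hat Q(0)$. Let $\hat T$ be of trace class and orthogonal to $\mathcal E$, and let $\delta>0$. There is a finite set $B$ whose projectors span a space $\mathcal A_B$ such that*

$$|\operatorname{Tr}[\hat X\hat X']|\le\delta\,\|\hat X\|_2\|\hat X'\|_2\qquad(\hat X\in\mathcal E,\ \hat X'\in\mathcal A_B), \tag{22}$$

$$\inf_{\hat X'\in\mathcal A_B}\|\hat T-\hat X'\|_1\le\delta. \tag{23}$$

Choose an orthonormal basis $\hat E_0=\hat Q(0),\hat E_1,\dots,\hat E_L$ of $\mathcal E$. Its members have finite rank. Given $\eta>0$, make three choices in turn.

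1. Approximate $\hat E_1,\dots,\hat E_L$ in $\mathcal A$, within $\eta/3$, by polynomials $f_i$.
2. Apply (L) with accuracy $\eta/3$, obtaining $N$, $Y$ and the $g_i$.
3. Apply (H) with this $N$. Take $K$ so large that $\omega_K(qp)$ has no zero on $Y$ and that $\|\omega_K(qp)g_i-g_i\|_2\le\eta/3$ for all $i$.

Let $\hat E_i'$ be the operator corresponding to $\omega_K(qp)g_i$. Then $\|\hat E_i'-\hat E_i\|_2\le\eta$. By (H) and (20), *the bounded operators whose symbols vanish on $W=Y\cup Z_K$ are precisely the linear combinations of the $\hat E_i'$.*

Every $\hat X\in\mathcal E$ lies within $\sqrt{L+1}\,\eta\,\|\hat X\|_2$ of such a combination. That combination is orthogonal to all projectors at points of $W$. For small $\eta$, inequality (22) therefore holds for every finite set $B\subset W$.

It remains to achieve (23). With constants depending only on $\mathcal E$ and $\hat T$, one has

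$$\operatorname{Tr}[\hat E_i\hat E_{i'}']=\delta_{ii'}+O(\eta),\qquad\operatorname{Tr}[\hat T\hat E_i']=O(\eta).$$

Hence there are numbers $c_i=O(\eta)$ such that $\hat T'=\hat T-\sum_ic_i\hat E_i$ is orthogonal to every $\hat E_i'$. For small $\eta$, this operator satisfies $\|\hat T-\hat T'\|_1\le\delta/2$.

The dual of the trace class is the space of bounded operators. Every bounded operator which annihilates the projectors at $W$ also annihilates $\hat T'$. By the Hahn–Banach theorem, $\hat T'$ lies in the trace-norm closure of the span of these projectors. Finitely many of them approximate $\hat T'$ within $\delta/2$, and their points form the required set $B$.

### Allowed constellations

The blocks are now chosen successively, as in Mazur's construction of basic sequences [18]. After a translation, $B_0$ contains the origin. Let $\hat T_1,\hat T_2,\dots$ be dense in the trace class, and put $\delta_j=2^{-j-1}\varepsilon$.

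Suppose that $B_0,\dots,B_{j-1}$ have been chosen, and let $\mathcal E$ be the span of their projectors. Let $\hat T$ be $\hat T_j$ minus its orthogonal projection on $\mathcal E$. This operator is again of trace class. Apply (B) with $\delta=\delta_j$, and call the resulting set $B_j$. Empty blocks are discarded at the end.

By (23), $\hat T_j$ lies within $\delta_j$ of the span of the projectors chosen so far. Since $\delta_j\to0$ and every tail of the sequence $\hat T_j$ is dense, property (b) follows.

For $\hat X=\sum_{i<j}\hat X_i$, inequality (22) gives

$$(1-\delta_j)\big(\|\hat X\|_2^2+\|\hat X_j\|_2^2\big)\le\|\hat X+\hat X_j\|_2^2\le(1+\delta_j)\big(\|\hat X\|_2^2+\|\hat X_j\|_2^2\big).$$

Because $\sum_j\delta_j=\varepsilon/2$, one has $\prod_j(1-\delta_j)\ge1-\varepsilon$ and $\prod_j(1+\delta_j)\le1+\varepsilon$. Induction on $j$ now proves (a).

Finally, (1) and (22) imply $e^{-|z-z'|^2/2}\le\frac14$ for points in different blocks. Such points are more than a unit distance apart. The blocks are therefore disjoint, and a bounded region meets only finitely many of them. The main result is proved.

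## 5 Example: hyperbolas for $N=0$

The mechanism behind (H) can be seen in closed form for $N=0$. The proof of property 3 applies to $\sigma$ itself. Up to a factor, there is thus exactly one non-zero bounded operator whose $Q$-symbol vanishes on all the hyperbolas

$$qp=\pm\xi_k,\qquad J_{1/8}(\xi_k)=0.$$

To identify it, use Poisson's integral [16], by which $\sigma(w)$ is proportional to

$$\int_{-1}^1(1-\lambda^2)^{-3/8}e^{i\lambda w}\,d\lambda.$$

Since $iqp=(\alpha^2-\beta^2)/2$, Eq. (2) shows that the operator is

$$\hat A_0=\int_{-1}^1(1-\lambda^2)^{-7/8}\,|\psi_{-\lambda}\rangle\langle\psi_\lambda|\,d\lambda,\qquad |\psi_\lambda\rangle=(1-\lambda^2)^{1/4}e^{\lambda\hat a^{\dagger2}/2}|0\rangle. \tag{24}$$

The states $|\psi_\lambda\rangle$ are normalised squeezed vacua, so the integral converges in trace norm.

As more and more of the inner hyperbolas are moved outwards, the surviving operator tends to the vacuum projector. Distant projectors can then approximate any trace-class operator with zero vacuum expectation, while their whole span stays almost orthogonal to the vacuum projector. This is statement (B) for $\mathcal E=\mathbb R\,\hat Q(0)$.

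## 6 Discussion

The discrete Moyal formalism of [6] has been extended to a particle. It retains a kernel of coherent-state projectors, a dual kernel, non-redundant symbols and a Moyal product. Different blocks are almost orthogonal. Orthonormalising within each block therefore gives an operator basis whose Gram matrix lies between $1-\varepsilon$ and $1+\varepsilon$. Its members are finite combinations of projectors, and no longer displaced copies of one operator.

For $n$ degrees of freedom, one takes Cartesian products of blocks. The constants in (7) become $(1\pm\varepsilon)^n$, and (b) is preserved.

In terms of Weyl symbols, the result says that translates of a Gaussian contain a Riesz basis with brackets of $L^2(\mathbb R^2)$. By dilation, the width of the Gaussian is immaterial. The statements about $\mathcal A$ therefore hold for displaced thermal states as well. Two dimensions are essential here: the argument against product grids shows that Gaussian translates on the line are never both complete and minimal.

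The result has two limitations. First, the proof gives no bound on the size of the blocks or on the conditioning of the matrices $\mathsf G_j$, so it is not an efficient scheme for state reconstruction. Second, (6) has been shown to converge in the Hilbert–Schmidt norm only. Convergence in trace norm, which would give $\operatorname{Tr}\hat\rho=\sum_j\sum_{\nu\in B_j}\rho^\nu$ for every state, remains open.

The table summarises the answers to the questions about a particle raised in [6].

| Discrete kernel for a particle | Status |
|---|---|
| Coherent-state projectors with a dual kernel, determining all bounded operators | Exists |
| The same, with unique expansions in finite blocks | Exists, with almost orthogonal blocks |
| The same, term by term or with blocks of bounded size | Impossible |
| Self-dual, made of displaced copies of a Hilbert–Schmidt operator | Impossible, by [11] |
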